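\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Vacuum energy density and Casimir-Polder interactions near a mirror with quantum position fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study vacuum fields bounded by a mirror of mass $M$ whose position is a quantum variable. For a one-dimensional cavity, earlier calculations at order $1/M$ found a positive, cutoff-dependent change of the energy density, increasing towards the mirror. We prove, for any mass and without perturbation theory, that the energy density of every stationary state is uniform outside the surface layer in which the mirror couples to the field. The reported profile is cancelled there by a term of the same order that was left out. We obtain the complete change at order $1/M$ in closed form. It is negative, and independent of the cutoff once the cavity length is renormalized. Its electric and magnetic parts do depend on position, and have opposite signs. We then treat the three-dimensional electromagnetic field near a mobile conducting plate. At order $1/M$ we find both reflection coefficients, the Casimir-Polder potential, and a nonzero energy density with a universal $z^{-5}\ln z$ term in the near zone.
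\end{abstract}

\section{Introduction}

A reflecting boundary changes the zero-point fluctuations of a field, and this change is the origin of Casimir and Casimir-Polder forces \cite{Casimir}. The boundary is usually given a sharp position, although a body of finite mass cannot have one. Ford and Svaiter \cite{FS} studied this problem by averaging over a prescribed distribution of positions. A dynamical description, in which the mirror also responds to the radiation pressure, was developed by Jaekel and Reynaud \cite{JR} and, in Hamiltonian form, by Law \cite{Law}.

Butera and Passante \cite{BP} used Law's Hamiltonian to calculate the vacuum energy density in a one-dimensional cavity with a harmonically bound wall. Armata and Passante \cite{AP} extended the calculation to the one-dimensional electromagnetic field and to the three-dimensional scalar field. These results are the main subject of Armata \emph{et al} \cite{Source} and of the later review \cite{Review}. They are mode sums, obtained from the first-order dressed state and evaluated numerically with a cutoff. The resulting density increases towards the wall and grows with the cutoff. Later work has treated correlations across the wall, for which the second-order dressed state was introduced \cite{Montalbano}, entanglement between modes \cite{Cammarata}, higher-order couplings \cite{Butera25,Ferreri}, and the back-reaction on the mirror \cite{Butera26}. To our knowledge, the energy density has not been obtained completely at order $1/M$, nor beyond perturbation theory, nor for the Maxwell field in three dimensions.

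In this paper we address these three problems. Our cutoff is local: the mirror acts on the field within a layer of thickness $a$, and all field modes are kept. In one dimension we prove that the energy density outside the layer is exactly uniform, equation (\ref{uniform}), and we find its value, equation (\ref{drho}). This corrects the result of \cite{BP,Source,Review}. The physical reason is familiar from the theory of prescribed mirrors \cite{FD}: a conserved, traceless and stationary stress tensor in two spacetime dimensions is constant. In three dimensions this constraint is absent, and the motion of the mirror does produce a position-dependent energy density, equation (\ref{rho3}).

Section \ref{sec:cavity} deals with the energy density in the cavity, including the control of the large-mass expansion. Section \ref{sec:refl} gives the reflection coefficients of the wall and the electric and magnetic fluctuations in one dimension. Section \ref{sec:3d} treats the Maxwell field and the Casimir-Polder interaction. Sections \ref{sec:refl} and \ref{sec:3d} use ordinary perturbation theory at order $1/M$. We use Heaviside-Lorentz units with $\hbar=c=1$.

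\section{Vacuum energy density in a cavity with a fluctuating wall}
\label{sec:cavity}

Consider a massless scalar field $\phi$, with conjugate momentum $\Pi$, on $0\le z\le L$ with Dirichlet conditions. The wall at $z=L$ is fixed. The other wall has mass $M$, momentum $P$ and outward displacement $q$. The renormalized energy density is
\begin{equation}
\cH(z)=\frac12:\!\Pi^2+\phi'^2\!:-\frac{\pi}{24L^2}
=\frac{\pi}{L^2}\Big[\sum_{n\in\mathbb Z}\cL_n\cos\frac{n\pi z}{L}-\frac1{24}\Big].
\end{equation}
Here $\cL_{-n}=\cL_n^\dagger$ and, for $n\ge0$,
\[
\cL_n=\sum_{j\ge1}\sqrt{j(j+n)}\,a_j^\dagger a_{j+n}+\frac12\sum_{0<j<n}\sqrt{j(n-j)}\,a_ja_{n-j},
\]
where $a_j$ annihilates the mode of frequency $\omega_j=j\pi/L$. We write $K[g]=\int_0^Lg\,\cH\,dz$ for any weight $g$ whose even $2L$-periodic extension is smooth.

Let $f\ge0$ be smooth, even and supported in $(-1,1)$, with $\int_0^\infty f=1$. Put $s(z)=f(z/a)/a$, with $a<L$. When the wall moves, the point labelled by $z$ goes to $z-q\int_z^\infty s$. The layer $z<a$ is thus stretched by the factor $1+qs(z)$, and it carries the field with it. For $z>a$, $z$ is the laboratory coordinate and $\phi$ is the laboratory field. The Hamiltonian is
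\begin{equation}
H_L=\frac{P^2}{2M}+V(q)+K[g_q],\qquad g_q(z)=\frac1{1+qs(z)} .
\label{H}
\end{equation}
Rigid stops restrict the wall to $|q|\le q_0$, where $q_0\max s<1$, and $V$ is bounded on this interval. For a wall at rest, (\ref{H}) describes a cavity of length $L+q$. The term linear in $q$ is $-qK[s]$. As $a\to0$ it becomes $-\frac q2:\!\phi'(0)^2\!:$, which is the interaction of \cite{BP,Source}, plus the potential of the static Casimir force. Thus $1/a$ plays the role of the cutoff frequency.

We shall use the following known property of the stress tensor (\cite{GW}; \cite{FH}, sections 3 and 5), transferred from the circle to the cavity by the method of images. Let $Y$ be an odd, smooth, increasing diffeomorphism of the line with $Y(z+2L)=Y(z)+2\tilde L$. There is a unitary map $U$ between the Fock spaces of the cavities of lengths $L$ and $\tilde L$, preserving the vectors on which all powers of $\cL_0$ are defined, such that
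\begin{equation}
U\cH_L(z)U^{-1}=Y'^2\,\cH_{\tilde L}(Y(z))-\frac1{12\pi}\Big(\frac{Y'''}{Y'}-\frac{3Y''^2}{2Y'^2}\Big).
\label{cov}
\end{equation}
The operators $K[g]$ preserve the same vectors, and $\|K[g]\Psi\|\le C\|g\|_{C^3}\|(\cL_0+1)\Psi\|$. For $g>0$ we can choose $Y'=1/g$, a device due to Flanagan \cite{Flanagan} (see also \cite{Moosavi}). This gives
\begin{equation}
UK[g]U^{-1}=\frac{\pi}{\tilde L}\Big(\cL_0-\frac1{24}\Big)-\frac1{24\pi}\int_0^L\frac{g'^2}{g}\,dz,
\qquad \tilde L=\int_0^L\frac{dz}{g}.
\label{flat}
\end{equation}
Since $\cL_0\ge0$, this is a lower bound on $K[g]$. Apply it to $g_q-c_1$ and $c_2-g_q$, with constants $0<c_1<\min g_q$ and $c_2>\max g_q$. The resulting bounds are smooth in $q$, so that
\begin{equation}
\frac{c_1\pi}{L}\cL_0-\frac{\pi}{24L}-C|q|\le K[g_q]\le C(\cL_0+1).
\label{bounds}
\end{equation}
Hence (\ref{H}) defines a closed quadratic form, with the same domain as that of $P^2+\cL_0$. The operator $H_L$ is therefore self-adjoint and has discrete spectrum. By the same argument, every $K[h]$ is form-bounded with respect to $H_L$.

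We can now determine the energy density without any expansion. Let $h$ be smooth and supported in $(a,L)$. For small $\epsilon$, use (\ref{cov}) with $Y'=1/(1+\epsilon h)$. This map does not depend on $q$, so $U$ commutes with the operators of the wall. Moreover $Y(z)=z$ in the layer, and $g_q=1$ on the support of $h$. It follows that
\begin{equation}
U\big(H_L+\epsilon K[h]\big)U^{-1}=H_{L(\epsilon)}-\frac{\epsilon^2}{24\pi}\int\frac{h'^2\,dz}{1+\epsilon h},
\qquad L(\epsilon)=\int_0^L\frac{dz}{1+\epsilon h}.
\label{key}
\end{equation}
Let $\mathcal P$ project on an eigenspace of $H_L$. By analytic perturbation theory for forms \cite{Kato}, the eigenvalues of $\mathcal PK[h]\mathcal P$ on this space are the slopes at $\epsilon=0$ of the levels issuing from it. If $\int h=1$, then $L(\epsilon)=L-\epsilon+O(\epsilon^2)$. By (\ref{key}), the slopes are then minus the derivatives of the levels with respect to $L$, whatever the shape of $h$.

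In particular, if $\int h_0=0$, the Hermitian matrix $\mathcal PK[h+th_0]\mathcal P$ has the same spectrum for all real $t$. This forces $\mathcal PK[h_0]\mathcal P=0$. Therefore \emph{the energy density of every eigenstate is constant outside the layer, for any $M$ and $V$}. For a nondegenerate level $\cE(L)$,
\begin{equation}
\langle\cH(z)\rangle=\rho=-\frac{\partial\cE}{\partial L},\qquad a<z<L .
\label{uniform}
\end{equation}
Uniformity extends to every stationary state of finite mean energy, including thermal states, since these are mixtures of eigenstates. The proof needs only that $g_q$ be smooth, positive, and equal to one outside the layer. It thus applies also to the purely linear coupling $g_q=1-qs$.

We next evaluate $\rho$ in the ground state for $V=M\Omega^2q^2/2$. Write $q=\sigma(b+b^\dagger)$, with $\sigma^2=1/(2M\Omega)$, and let $M\to\infty$ at fixed $\Omega$, $a$ and $q_0$. We first check that the perturbation series in $\sigma$ is asymptotic and can be used in (\ref{uniform}).

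The term of order $\sigma^j$ in (\ref{H}) is $(-q)^jK[s^j]$. These terms and the unperturbed reduced resolvent preserve the vectors whose components decrease faster than any power of the unperturbed energy. The Rayleigh-Schr\"odinger vectors and energies thus exist to all orders, and are smooth in $L$. A truncated vector, cut off smoothly near the stops, solves the eigenvalue equation up to $O(\sigma^N)$, with $N$ as large as we wish. There is therefore an eigenvalue within $O(\sigma^N)$ of the truncated energy. Now $C|q|\le\sigma V+C^2\sigma/\Omega$. By (\ref{bounds}) and the min-max principle, the second eigenvalue stays a finite distance above $\Omega/2-\pi/(24L)$ as $\sigma\to0$. The eigenvalue we have found is thus the lowest one, and it is nondegenerate. All these estimates are locally uniform in $L$.

The lowest eigenvalue of $H_L+\epsilon K[h]$ is concave in $\epsilon$. Its slope at $\epsilon=0$ therefore lies between the difference quotients at $\epsilon=\pm\sigma^4$. Using (\ref{key}) and $N=8$, we conclude that the series can be differentiated in $L$ with an error $O(\sigma^4)$. Odd orders vanish by the parity of the oscillator, so only the second-order energy is needed.

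Define
\[
\nu=\frac{\Omega L}{\pi},\qquad F=-\frac{\pi}{24L^2},\qquad \hat f(x)=\int_0^\infty f(y)\cos xy\,dy,\qquad s_n=\hat f(\omega_na),
\]
and $\chi=\hat f^2$. The function $\chi$ is even and rapidly decreasing, and $\chi(0)=1$. We have
\[
K[s]|0\rangle=F|0\rangle+\frac{\pi}{L^2}\sum_{n\ge1}s_n\cL_{-n}|0\rangle ,
\]
where $\cL_{-n}|0\rangle$ has excitation energy $\omega_n$ and squared norm $(n^3-n)/12$. The term $q^2K[s^2]$ contributes $\sigma^2F\int_0^L s^2$, and $\int_0^L s^2=(1+2\sum_{n\ge1}s_n^2)/L$. Adding the second-order contribution of $-qK[s]$, we find
\begin{equation}
\cE^{(2)}=-\frac{F^2}{2M\Omega^2}-\frac{\pi\sigma^2}{12L^3}
\Big[\frac12+\sum_{n\ge1}\chi(n\eta)\Big(n^2-\nu n+\nu^2+\frac{\nu(1-\nu^2)}{n+\nu}\Big)\Big],
\label{E2}
\end{equation}
with $\eta=\pi a/L$.

We now let $a\to0$ in this coefficient. For $m=0,1,2$, the Euler-Maclaurin formula gives
\[
\sum_{n\ge1}n^m\chi(n\eta)=\eta^{-m-1}\int_0^\infty x^m\chi(x)\,dx+d_m+o(1),\qquad (d_0,d_1,d_2)=\big(-\tfrac12,-\tfrac1{12},0\big).
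\]
The three integrals enter the bracket of (\ref{E2}) in proportion to $L^3$. They are thus self-energies of the wall, independent of $L$. For the remaining sum we introduce
\begin{equation}
\lambda_0=\frac1{\pi M}\int_0^\infty\frac{\chi(pa)\,dp}{p+\Omega}\equiv\frac{1}{\pi M}\ln\frac\Lambda\Omega ,
\label{lambda0}
\end{equation}
which defines a frequency $\Lambda$ of order $1/a$. We also need Binet's formula for the digamma function $\psi$,
\begin{equation}
\Phi(w)\equiv\ln w-\psi(1+w)+\frac1{2w}=\int_0^\infty\frac{2t\,dt}{(t^2+w^2)(e^{2\pi t}-1)},\qquad \re w>0 .
\label{Binet}
\end{equation}
The derivative of $\chi(t\eta)/(t+\nu)$ is $O(t^{-2})$ uniformly in $\eta$. Dominated convergence then applies to the difference between sum and integral, and
\begin{equation}
\sum_{n\ge1}\frac{\chi(n\eta)}{n+\nu}=\pi M\lambda_0+\Phi(\nu)-\frac1{2\nu}+o(1).
\label{logsum}
\end{equation}
These expansions can be differentiated in $L$. The derivative either replaces $\chi(x)$ by $x\chi'(x)$, to which the same estimates apply, or acts on $\nu$ and gives an absolutely convergent sum. Up to terms independent of $L$ and terms vanishing with $a$, we obtain
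\begin{equation}
\cE^{(2)}=-\frac{F^2}{2M\Omega^2}-\frac{\pi\lambda_0}{24L^2}-\frac1{24ML^2}\Big[\frac1{12}+(1-\nu^2)\Phi(\nu)\Big].
\label{E2ren}
\end{equation}

In (\ref{uniform}), the first two terms of (\ref{E2ren}) only change the length in the fixed-wall density $-\pi/(24L^2)$ to
\[
L_*=L+\langle q\rangle-\lambda_0,\qquad \langle q\rangle=\frac{F}{M\Omega^2}.
\]
We show in section \ref{sec:refl} that $L_*$ has a direct meaning: the isolated wall reflects low-frequency waves from a plane lying a distance $\lambda_0$ in front of its mean position. For the last term we use (\ref{Binet}) and $\int_0^\infty2t\,dt/(e^{2\pi t}-1)=1/12$. The result is $\rho=-\pi/(24L_*^2)+\delta\rho$, with
\begin{equation}
\delta\rho=-\frac{1}{6ML^3}\int_0^\infty\frac{t\,(1+t^2)(t^2+2\nu^2)}{(t^2+\nu^2)^2\,(e^{2\pi t}-1)}\,dt .
\label{drho}
\end{equation}
The omitted terms are $O(M^{-2})$ at fixed $a$, or $1/M$ times a quantity vanishing with $a$. The change (\ref{drho}) is negative for all $\Omega$, and depends neither on $a$ nor on the profile $f$. It also holds for the linear coupling, because dropping $q^2K[s^2]$ only adds $\sigma^2\int_0^L s^2$ to $L_*$. Its limits are
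\begin{equation}
\delta\rho\simeq-\frac{\pi\sigma^2}{8L^4}\quad(\nu\ll1),\qquad
\delta\rho\simeq-\frac{11\pi^2}{720M\Omega^2L^5}\quad(\nu\gg1).
\label{limits}
\end{equation}
The first is what one gets by averaging $-\pi/[24(L+q)^2]$ over the ground state of the oscillator, as expected for a slow wall. For the parameters of \cite{Source} ($M=10^{-11}$ kg, $\Omega=10^5\,\mathrm{s}^{-1}$, $L=10\,\mu$m), the relative change is $3\sigma^2/L^2\simeq1.6\times10^{-18}$.

We can now locate the difference from the earlier calculations. Write the dressed ground state as $\Psi_0+\Psi_1+\Psi_2+\dots$, and leave aside the static force $F$, as those calculations do. The change of the density at order $1/M$ is
\[
\langle\Psi_1|:\!\cH\!:|\Psi_1\rangle+2\re\langle\Psi_0|:\!\cH\!:|\Psi_2\rangle .
\]
The first term equals
\begin{equation}
\frac{\sigma^2}{L^3}\sum_j\omega_j\Big|\sum_l\frac{s_{j+l}\,\omega_l\,e^{i\omega_lz}}{\Omega+\omega_j+\omega_l}\Big|^2 ,
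\label{old}
\end{equation}
which is equation (6) of \cite{Source} with our cutoff. The second term is absent from \cite{BP,Source,Review}. It does not vanish, because $\Psi_2$ contains states with two photons and no phonon. By (\ref{uniform}), it cancels the entire $z$ dependence of (\ref{old}) outside the layer. Any remaining structure lies inside the layer, and depends on the model of the mirror.

\section{Reflection by a fluctuating wall and electric and magnetic fluctuations}
\label{sec:refl}

We now calculate the two-point function, which determines all quadratic observables. With the three-dimensional case in view, we take a single wall and give the field a mass $k$. We allow either a Dirichlet (D) or a Neumann (N) condition. Stretching the layer gives the field Hamiltonian
\begin{equation}
\frac12\int_0^\infty dz\Big[\frac{\Pi^2+\phi'^2}{1+qs}+(1+qs)k^2\phi^2\Big].
\label{Hk}
\end{equation}
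Through second order, its vertices are $-\frac q2\int s\,(\Pi^2+\phi'^2-k^2\phi^2)$ and $\frac{q^2}2\int s^2(\Pi^2+\phi'^2)$. A mean force on the wall only displaces it, so we drop this force and measure $z$ from the mean position.

At imaginary frequency $i\xi$, and for $z,z'>a$, the time-ordered correlation function has the form
\begin{equation}
G(z,z';\xi)=\frac{e^{-\kappa|z-z'|}+r\,e^{-\kappa(z+z')}}{2\kappa},\qquad \kappa=\sqrt{\xi^2+k^2}.
\label{G}
\end{equation}
The coefficient $r$ is a temporal analogue of the mean reflection coefficient of a rough surface \cite{Rice}. The unperturbed propagator from $z$ to a point $y$ of the layer is $e^{-\kappa z}u(y)/\kappa$, where $u=\sinh\kappa y$ (D) or $u=\cosh\kappa y$ (N). Hence $\delta G=-\Sigma\,e^{-\kappa(z+z')}/\kappa^2$ and $\delta r=-2\Sigma/\kappa$, where $\Sigma$ is the self-energy evaluated on the external lines $\phi=ue^{\pm i\xi\tau}$, $\Pi=i\partial_\tau\phi$.

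The internal field modes are $v_p/\sqrt{\pi\omega}$, with $v_p=\sin py$ (D) or $\cos py$ (N) and $\omega=\sqrt{p^2+k^2}$. The wall propagator is $\sigma^2e^{-\Omega|\tau|}$. Put $\zeta=\Omega+i\xi$. The quadratic vertex, and the two time orderings of a pair of linear vertices, give
\begin{align}
\frac{\Sigma}{\sigma^2}&=\int_0^\infty s^2(u'^2-\xi^2u^2)\,dy-\frac2\pi\re\int_0^\infty\frac{A^2\,dp}{\omega(\omega+\zeta)},
\label{Sigma}\\
A&=\int_0^\infty s\,\big[u'v_p'-(k^2+i\xi\omega)\,uv_p\big]\,dy .\nonumber
\end{align}

Both terms of (\ref{Sigma}) diverge as $1/a$. To combine them, let $\alpha$ be the cosine transform of $su'$ and $\beta$ the sine transform of $su$ in case D. In case N interchange $u$ and $u'$. Then
\[
A_D=p\alpha-(k^2+i\xi\omega)\beta,\qquad A_N=-p\beta-(k^2+i\xi\omega)\alpha .
\]
By Parseval's identity, the first term of (\ref{Sigma}) is $\frac2\pi\int(\alpha^2-\xi^2\beta^2)\,dp$ in case D and $\frac2\pi\int(\beta^2-\xi^2\alpha^2)\,dp$ in case N. Expanding $u$ in the layer gives
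\[
\alpha_D=\kappa\hat f(pa)+O(a^2),\qquad \alpha_N=\hat f(pa)+O(a^2),\qquad \beta=O(a^2p),
\]
with error terms that decrease rapidly in $pa$. The coefficient of $\beta^2$ in the integrand is bounded. That of $\alpha\beta$ is $\pm2p\re\{(k^2+i\xi\omega)/[\omega(\omega+\zeta)]\}$, which is $O(1/p)$. The terms containing $\beta$ therefore contribute $O(a)$. The coefficient of $\alpha^2$ is the real part of
\begin{align*}
1-\frac{p^2}{\omega(\omega+\zeta)}&=\frac\zeta\omega+\frac{k^2-\zeta^2}{\omega(\omega+\zeta)}&&\text{(D)},\\
-\xi^2-\frac{(k^2+i\xi\omega)^2}{\omega(\omega+\zeta)}&=-\frac{\xi^2\zeta+2i\xi k^2}{\omega}-\frac{(k^2-i\xi\zeta)^2}{\omega(\omega+\zeta)}&&\text{(N)}.
\end{align*}
Only the first terms on the right need the cutoff. Their real parts are $\Omega/\omega$ and $-\xi^2\Omega/\omega$, and (\ref{lambda0}) gives $\int_0^\infty\chi(pa)\,dp/\omega=\ln(2\Lambda/k)+o(1)$. The other terms involve
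\[
J(\zeta)=\int_0^\infty\frac{dp}{\omega(\omega+\zeta)}=\frac{\arccos(\zeta/k)}{\sqrt{k^2-\zeta^2}},
\]
which is analytic for $\re\zeta>0$. For $a\to0$ we thus obtain
\begin{align}
r_D&=-1-\frac{2\kappa}{\pi M}\Big\{\ln\frac{2\Lambda}{k}+\frac1\Omega\re\big[(k^2-\zeta^2)J\big]\Big\},
\label{rD}\\
r_N&=1+\frac{2}{\pi M\kappa}\Big\{\xi^2\ln\frac{2\Lambda}{k}+\frac1\Omega\re\big[(k^2-i\xi\zeta)^2J\big]\Big\}.
\label{rN}
\end{align}
For $k\to0$, equation (\ref{rD}) becomes $r_D=-1-2|\xi|[\lambda_0+\lambda_\infty(\xi)]$, where
\begin{equation}
\lambda_\infty(\xi)=\frac{\re[\zeta\ln(\Omega/\zeta)]}{\pi M\Omega}
=\frac1{\pi M}\int_0^{\xi/\Omega}\arctan x\,dx\ \ge0 .
\end{equation}
Since $\lambda_\infty=O(\xi^2)$, low-frequency waves are reflected as by a fixed mirror at $z=\lambda_0$. This is the interpretation of $L_*$ used above.

The calculation carries over to the finite cavity with $k=0$. The external factor $e^{-\kappa z}$ becomes $\sinh\xi(L-z)/\sinh\xi L$. The integral $\int dp$ becomes $(\pi/L)\sum_n$, where the term $n=0$ comes from Parseval's identity and has weight one half. The coefficient of $\alpha^2$ is $\re[\zeta/(p+\zeta)]$, and summing as in (\ref{logsum}) gives
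\begin{equation}
\Sigma=\xi^2[\lambda_0+\lambda_L(\xi)],\qquad
\lambda_L(\xi)=\lambda_\infty(\xi)+\frac{\re[\zeta\,\Phi(\zeta L/\pi)]}{\pi M\Omega}.
\end{equation}
We have $\lambda_L>0$ by (\ref{Binet}), because $\re[w/(t^2+w^2)]>0$ for $\re w>0$.

For the one-dimensional electromagnetic field, $E^2=\Pi^2$ and $B^2=\phi'^2$. Their changes follow by applying $-\xi^2$ and $\partial_z\partial_{z'}$ to $\delta G$ and integrating with $d\xi/2\pi$. Relative to a fixed cavity of length $L_*$, we find
\begin{align}
\delta\langle E^2(z)\rangle&=\frac1\pi\int_0^\infty d\xi\,\xi^2\lambda_L(\xi)\,\frac{\sinh^2\xi(L-z)}{\sinh^2\xi L}>0,
\label{E1}\\
\delta\langle B^2(z)\rangle&=-\frac1\pi\int_0^\infty d\xi\,\xi^2\lambda_L(\xi)\,\frac{\cosh^2\xi(L-z)}{\sinh^2\xi L}<0 .
\label{B1}
\end{align}
Both are finite, and both grow in magnitude towards the mobile wall. Their signs are opposite, whereas the first-order dressed state makes both positive \cite{AP,Review}.

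Half their sum is $-\frac1{2\pi}\int_0^\infty\xi^2\lambda_L\,d\xi/\sinh^2\xi L$, which does not depend on $z$. For $\nu\ll1$ one has $\lambda_L\simeq\sigma^2\xi\coth\xi L$, and for $\nu\gg1$ one has $\lambda_L\simeq(\xi^2/2+\pi^2/12L^2)/(\pi M\Omega^2)$. The integral then reproduces both limits (\ref{limits}), which is an independent check of section \ref{sec:cavity}.

\section{Electromagnetic field near a fluctuating plate and Casimir-Polder interactions}
\label{sec:3d}

We finally consider the Maxwell field in front of a rigid, perfectly conducting plate. The plate has total mass $M$, moves along its normal, and is much wider than the distance $z$ of observation. Its motion conserves the transverse wave vector $\mathbf k$ and the polarization. For each $\mathbf k$, the transverse electric field is a Dirichlet field of mass $k$, which contributes $\Pi^2$ to $\mathbf E^2$ and $\phi'^2+k^2\phi^2$ to $\mathbf B^2$. The transverse magnetic field is a Neumann field, with the roles of $\mathbf E$ and $\mathbf B$ exchanged. Each has the Hamiltonian (\ref{Hk}), so (\ref{rD}) and (\ref{rN}) are the two reflection coefficients of the plate.

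A fixed plasma mirror with a small penetration depth $d$ has $r_D\simeq-1+2\kappa d$ and $r_N\simeq1-2\xi^2d/\kappa$. The cutoff enters (\ref{rD}) and (\ref{rN}) in exactly this way, with $d=-\lambda_0$. The single renormalization $d\to d-\lambda_0$ therefore removes it for both polarizations, at all frequencies and angles.

Subtracting the free-space part of (\ref{G}), we obtain the usual representation \cite{IHA}
\begin{equation}
\langle\mathbf E^2(z)\rangle=\int\frac{d\xi\,d^2k}{(2\pi)^3}\,\frac{e^{-2\kappa z}}{2\kappa}\big[(\kappa^2+k^2)\,r_N-\xi^2r_D\big].
\label{E3}
\end{equation}
Exchanging $r_D$ and $r_N$ gives $\langle\mathbf B^2\rangle$. The limit $a\to0$ can be taken under the integral, since the neglected terms grow at most as a power of $\kappa$ times $e^{2\kappa a}$. The identity $(k^2-i\xi\zeta)^2-\kappa^2(k^2-\zeta^2)=k^2\Omega^2$ gives
\begin{equation}
r_D+r_N=-\frac{2k^2}{\pi M\kappa}\Big[\ln\frac{2\Lambda}k-\Omega\re J\Big].
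\label{sum}
\end{equation}
The energy density $\rho_{em}=\frac12\langle\mathbf E^2+\mathbf B^2\rangle$ is therefore, for any value of $\Omega z$,
\begin{equation}
\rho_{em}(z)=-\frac1{\pi M}\int\frac{d\xi\,d^2k}{(2\pi)^3}\,e^{-2\kappa z}\,\frac{k^4}{\kappa^2}\Big[\ln\frac{2\Lambda}k-\Omega\re J\Big].
\end{equation}

To evaluate it, put $\xi=\kappa\mu$ and $k=\kappa\sqrt{1-\mu^2}$. The measure becomes $\kappa^2d\kappa\,d\mu/(2\pi^2)$, with $0<\mu<1$. We have $\int_0^\infty\kappa^4e^{-2\kappa z}d\kappa=3/(4z^5)$, and the mean of $\ln\kappa$ with this weight is $\frac{25}{12}-\gamma-\ln2z$, where $\gamma$ is Euler's constant. The angular integrals are
\[
\int_0^1\mu^{2m}\ln(1-\mu^2)\,d\mu=2\ln2-2,\quad \tfrac23\ln2-\tfrac89,\quad \tfrac25\ln2-\tfrac{46}{75}\qquad(m=0,1,2).
\]
Using also $0<\re J<\pi/(2k)$, we obtain
\begin{equation}
\rho_{em}(z)=-\frac{1}{5\pi^3Mz^5}\Big[\ln(2\Lambda z)+\gamma-\frac{13}{10}-\theta\,\Omega z\Big],
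\qquad 0<\theta<\frac{45\pi^2}{512},
\label{rho3}
\end{equation}
where $\theta$ depends only on $\Omega z$.

In the near zone $a\ll z\ll1/\Omega$, this density is negative and does not depend on the binding frequency. It is a recoil effect. A fixed perfect plate has $\rho_{em}=0$ away from its surface, so no average over static positions can produce (\ref{rho3}). For a real metal the constant in the bracket combines with the much larger term due to the penetration depth. The coefficient of $z^{-5}\ln z$ in (\ref{rho3}) depends only on $M$.

An isotropic body of static polarizability $\alpha_E$ has the Casimir-Polder energy $\Delta E=-\frac12\alpha_E\langle\mathbf E^2\rangle$. For a ground-state atom one places $\alpha_E(i\xi)$ under the integral in (\ref{E3}). Equations (\ref{rD}), (\ref{rN}) and (\ref{E3}) thus give the potential at every distance $z\gg a$.

In the near zone we expand $Q=(k^2-\zeta^2)J$ about $\zeta=i\xi$. Here $J(i\xi)=(\pi/2-i\operatorname{artanh}\mu)/\kappa$ and $Q'=-1-\zeta J$, while $|Q''|\le2\int_0^\infty p^2dp/\omega^4=\pi/(2k)$. Hence
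\[
r_D=-1-2\sigma^2\kappa^2-\frac{2\kappa}{\pi M}\Big[\ln\frac{2\Lambda}k-1-\mu\operatorname{artanh}\mu+O(\Omega/k)\Big],
\]
and $r_N$ follows from (\ref{sum}). The correction to the integrand of (\ref{E3}) is then $e^{-2\kappa z}$ times
\[
2\sigma^2\kappa^3+\frac{\kappa^2}{\pi M}\Big[(3\mu^2-\mu^4)\ln\frac{2\Lambda}{k}-2-2\mu\operatorname{artanh}\mu+O(\Omega/k)\Big].
\]
With the integrals above and $\int_0^1\mu\operatorname{artanh}\mu\,d\mu=\frac12$, we find
\begin{equation}
\Delta E=-\frac{3\alpha_E}{32\pi^2z^4}\Big\{1+\frac{10\sigma^2}{z^2}
+\frac{8}{5\pi Mz}\Big[\ln(2\Lambda z)+\gamma-\frac{91}{20}+O(\Omega z)\Big]\Big\}.
\label{CP}
\end{equation}
The first correction is the average of the fixed-plate potential over the positions of the plate. The averaging prescription of \cite{FS} is thus the leading near-zone approximation for this observable. The second correction is dynamical, and is smaller by a factor of order $\Omega z\ln(\Lambda z)$.

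\section*{Conclusions}

A quantum mirror coupled locally to a one-dimensional massless field leaves the stationary energy density uniform outside its surface layer, whatever its mass and binding potential. The profile found previously is cancelled in this region by the second-order dressing of the ground state. What remains at order $1/M$ is the finite negative shift (\ref{drho}), together with the opposite electric and magnetic profiles (\ref{E1}) and (\ref{B1}).

For the Maxwell field in three dimensions, the effect of the motion on all quadratic observables at this order is contained in the reflection coefficients (\ref{rD}) and (\ref{rN}). They give the energy density (\ref{rho3}) and the Casimir-Polder potential (\ref{CP}). The explicit formulas assume a rigid mirror, and are obtained by expanding in $1/M$ before the layer is made thin. We make no claim about the limit $a\to0$ at fixed mass, or about the energy density inside the layer.

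\end{document}
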